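\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\lin}{\mathrm{in}}
\newcommand{\lout}{\mathrm{out}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The matching problem has no small submodular formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

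\begin{document}
\maketitle

\begin{abstract}
Linear programs for the perfect matching polytope need exponential size \citep{Rothvoss17}, and so do semidefinite programs \citep{OpenAI26}. These bounds leave open whether matching can be expressed using submodular functions, whose polytopes are tractable but need not have small linear programs. We show that it cannot. Every formulation of the perfect matching polytope of $K_n$ that combines submodular or bisubmodular constraints with arbitrary linear and semidefinite constraints has size at least $2^{n^{\alpha}}$, for an absolute constant $\alpha>0$. A submodular constraint is charged only for the size of its ground set, and no symmetry is assumed.

As a consequence, the challenge of \citet{GGOW18} to embed the matching polytope in a Brascamp--Lieb polytope has no small solution with rank-one data, even if sections and projections are allowed.

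The main ingredient is an identity between lifted matchings that holds for one parity of a vertex partition, and that we transfer to the other parity by polynomial interpolation.
\end{abstract}

\section{Introduction}

Edmonds described two basic families of polytopes that have exponentially many facets and yet admit efficient optimization: matching polytopes \citep{Edmonds65} and the polytopes of submodular functions \citep{Edmonds70}. \citet{Yannakakis91} asked whether auxiliary variables can turn the former into small linear programs. \citet{Rothvoss17} proved that they cannot, and \citet{OpenAI26} recently proved the same for semidefinite programs.

These bounds charge for every inequality. A submodular constraint packs exponentially many inequalities into one object that is easy to separate, and in general it cannot be replaced by a small linear program \citep{Rothvoss13}. Allowing such constraints therefore gives a strictly stronger language to which the ellipsoid method still applies. With bisubmodular functions it even describes the convex hull of the vertex sets covered by matchings in a general graph, since these sets form a delta-matroid \citep{Bouchet89}. Does this language also describe the matching polytope? We show that it does not.

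\begin{theorem}
Any formulation of the matching problem by linear, semidefinite and (bi)submodular constraints has size $2^{n^{\Omega(1)}}$.
\end{theorem}

\subsection*{Related work}

Matching and matroid optimization have developed as parallel theories. There are tractable models containing both, such as path-matchings \citep{CG97}; see the survey of \citet{Cunningham02}. These models have matching built in, and do not derive it from submodularity.

\citet{GGOW18} proposed Brascamp--Lieb polytopes as a target for reductions in combinatorial optimization. As a concrete challenge they asked for an embedding of the perfect matching polytope of a general graph into such a polytope. For rank-one data the Brascamp--Lieb polytopes are the base polytopes of real linear matroids \citep{Barthe98}.

On the side of lower bounds, \citet{Yannakakis91} ruled out small symmetric linear programs for matching, and \citet{BBH17} ruled out small symmetric semidefinite programs. The latter proof shows that a small formulation consists of low-degree functions, and then uses the fact that low-degree reasoning cannot detect parity \citep{Grigoriev01}. We use both principles in an approximate form that needs no symmetry. The bounds of \citet{Rothvoss17} and \citet{OpenAI26} need no symmetry either, and are $2^{\Omega(n)}$. The first of them is proved using random partitions of the vertices into blocks, as is ours.

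Not every strengthening of linear programming fails on matching. \citet{KKT26} showed that the matching polytope is a Minkowski difference of two polytopes with polynomial-size linear formulations. We know of no published superpolynomial lower bound for matching in the model studied here, even without semidefinite constraints.

\subsection*{Contribution}

Call a polytope in $\R^N$ \emph{bisubmodular} if each of its edges is parallel to a vector $\mathbf e_i$ or $\mathbf e_i\pm\mathbf e_j$. Write $\PM(n)$ for the perfect matching polytope of $K_n$, and $\mathbb S^N_+$ for the cone of positive semidefinite (psd) matrices of order $N$. Our result is the following.

\begin{theorem}\label{thm:intro}
There is an absolute constant $\alpha>0$ such that the following holds for all large even $n$. If $Q\subseteq\R^N$ is a bisubmodular polytope and $\PM(n)$ is an affine image of an affine section of $Q\times\mathbb S^N_+$, then $N\ge 2^{n^\alpha}$.
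\end{theorem}

The polytope $Q$ may have arbitrary real data and need not be efficiently computable. Our exponent $\alpha$ is small, so for purely linear or semidefinite programs the known bounds are stronger. The theorem answers the challenge of \citet{GGOW18} for rank-one data. It does not answer it for data of higher rank.

The obstacle is that a submodular constraint does not split the slack matrix into a few nonnegative rectangles. What it provides is that the difference of two lifted matchings is a \emph{flow} on the ground set, which is monotone with respect to every odd cut that is tight for the first matching. This is a statement about one tangent cone at a time, and each tangent cone of $\PM(n)$ does have a small linear formulation \citep{VE03}. So different tangent cones have to be compared.

We split some of the vertices into large random blocks. First we show that the average lift is almost an affine function of the numbers of matching edges between blocks. This attaches a signed measure $c_{xy}$ on the ground set to each pair of blocks. Next we compare a path $x,y,z$ with the edge $x,z$. When the blocks have suitable parities, the two lifts are indistinguishable to the cuts that are tight for both. Interpolating in the block sizes removes the parity condition. We conclude that $c_{xy}+c_{yz}-c_{xz}$ is almost invisible to a family of cuts that do not separate $y$ from both $x$ and $z$. Finally, an entropy argument shows that on a small ground set this family sees almost everything that the other cuts see. This is a contradiction, because the other cuts distinguish the path from the edge.

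\section{Submodular formulations}

This section defines the model and derives the flow property, which is all that we use about the polytope $Q$.

Logarithms are natural unless a base is shown, and metrics may vanish on distinct points. For a finite set $E$ we view $\mu\in\R^E$ as a signed measure and write $\mu(\Phi)=\sum_e\mu(e)\Phi(e)$ and $\mu(C)=\sum_{e\in C}\mu(e)$. The point mass at $e$ is $\chi_e$. For an odd vertex set $B$ and a perfect matching $M$, the \emph{slack} is
\[
S(B,M)=|\delta(B)\cap M|-1\ge0 ,
\]
and $B$ is \emph{tight} for $M$ if the slack is zero.

\begin{definition}
A \emph{submodular formulation of size $N$} of a polytope $P$ consists of a bisubmodular polytope $Q\subseteq\R^N$, an affine subspace $\mathcal L$ and an affine map $\pi$ with $P=\pi\bigl((Q\times\mathbb S^N_+)\cap\mathcal L\bigr)$.
\end{definition}

The hyperplanes $a_i=0$ and $a_i=\pm a_j$ cut $\R^N$ into \emph{chambers}, each generated by vectors in $\{0,\pm1\}^N$. A polytope is bisubmodular if and only if its support function is linear on every chamber, and these are exactly the polytopes defined by bisubmodular functions \citep{ACEP20}.

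\begin{example}\label{ex:system}
Base polytopes of submodular functions, polymatroids, matroid polytopes and delta-matroid polytopes are bisubmodular, and so are their products. Consider a system in $N_1$ real variables $\xi$. Suppose it has $N_2$ linear inequalities, linear matrix inequalities of total order $N_3$, and constraints $A_j\xi+b_j\in Q_j$, where the $Q_j$ are bisubmodular and their ambient dimensions sum to $N_4$. If the solution set projects onto $P$, then $P$ has a submodular formulation of size $2N_1+N_2+N_3+N_4$. Indeed, we take the product of the $Q_j$, and place the positive and negative parts of $\xi$ and the slack variables on the diagonal of the psd matrix.
\end{example}

A formulation can be padded to any larger size. It also yields a formulation of the same size for every face of $P$.

The next lemma is the analogue of Yannakakis's factorization theorem. Its second part is a signed version of the decomposition by exchange capacities for base polytopes \citep{Fujishige05}.

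\begin{lemma}[Factorization with flows]\label{lem:factor}
Suppose $\PM(n)$ has a submodular formulation of size $N/2$. Then there are a set $E$ of size $N$, numbers $h_B$, vectors $a_B,\mu_M\in\R^E$ and psd matrices $X_B,Y_M$ of order at most $N$ such that
\[
S(B,M)=S_Q(B,M)+\Tr(X_BY_M),\qquad S_Q(B,M):=h_B+\mu_M(a_B)\ge0 .
\]
Moreover, for any two perfect matchings $M',M$ there is a \emph{flow} $\varphi\colon E^2\to\R_{\ge0}$ \emph{from $M'$ to $M$} satisfying
\[
\mu_M-\mu_{M'}=\sum_{e,f}\varphi(e,f)(\chi_f-\chi_e),\qquad
\varphi(e,f)\bigl(a_B(e)-a_B(f)\bigr)\le 3N\,S(B,M')
\]
for all $e,f$ and all odd $B$.
\end{lemma}

\begin{proof}
After passing to a face of the psd cone, we may assume that some feasible point $(p,Y)$ has $Y\succ0$. Let $h$ be the support function of $Q$. The inequality for $B$ gives an affine function that is nonnegative on the feasible set. Apply Lagrange duality to the constraint $Y\succeq0$, and then Farkas' lemma. On $\mathcal L$ the function becomes $h_B-\langle a_B,p\rangle+\Tr(X_BY)$, with $X_B\succeq0$ and $h_B\ge h(a_B)$.

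Choose a feasible preimage $(p_M,Y_M)$ of each $M$. Let $E=\{\pm1,\dots,\pm N/2\}$. Regard a vector $a$ as the function $a(\pm i)=\pm a_i$ on $E$, and put $\mu_M(\pm i)=\mp(p_M)_i/2$. This gives the factorization.

For the flow, let $g(a)=h(a)-\langle a,p_{M'}\rangle$. This function is nonnegative, subadditive and linear on chambers. For $e\ne f$ let $v_{ef}$ be the vector with $\langle a,v_{ef}\rangle=a(e)-a(f)$ for all $a$, and put
\[
\kappa(e,f)=\max\{t\ge0: p_{M'}+tv_{ef}\in Q\}.
\]
Then $\kappa(e,f)(a(e)-a(f))\le g(a)$ for every $a$. Since $Q$ is cut out by inequalities with coefficients in $\{0,\pm1\}$, there is a $\{0,\pm1\}$-vector $u_{ef}$ with $u_{ef}(e)>u_{ef}(f)$ and $g(u_{ef})\le2\kappa(e,f)$. We claim that
\begin{equation}\label{eq:zonotope}
g(a)\le 3N\sum_{e\ne f}\kappa(e,f)\max\{a(e)-a(f),0\}.
\end{equation}
Both sides are linear on chambers, so we may assume that $a$ has entries in $\{0,\pm1\}$.

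For an integer vector $c$ and an integer $\theta\ge1$, let $[c]_\theta$ have entries $\sgn(c_i)\one[|c_i|\ge\theta]$. These vectors lie in a common chamber and sum to $c$, so $g([c]_\theta)\le g(c)$. Let $I=\{e\in E:a(e)=1\}$. For $e\in I$ and $f\notin I$, the vector $c=u_{ef}+u_{e,-e}$ satisfies $c(e)\ge1$ and $c(f)<c(e)$. So $b_{ef}=[c]_{c(e)}$ equals $1$ at $e$ and is at most $0$ at $f$. It follows that $b_e=[\sum_{f\notin I}b_{ef}]_{|E\setminus I|}$ equals $1$ at $e$ and takes the value $1$ only on $I$. Hence $a=[\sum_{e\in I}b_e]_1$, and
\[
g(a)\le\sum_{e\in I,\,f\notin I}2\bigl(\kappa(e,f)+\kappa(e,-e)\bigr)\le(2+2N)\sum_{e\in I,\,f\notin I}\kappa(e,f).
\]
This proves \eqref{eq:zonotope}.

The right side of \eqref{eq:zonotope} is the support function of a sum of segments. So $p_M-p_{M'}=\sum\psi(e,f)v_{ef}$ with $0\le\psi\le3N\kappa$. Now $\varphi(e,f)=\frac12(\psi(e,f)+\psi(-f,-e))$ has the required properties, because $g(a_B)\le S(B,M')$.
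\end{proof}

We fix one flow for each ordered pair of matchings, and define the metric
\[
d_\infty(e,f)=\max_B|a_B(e)-a_B(f)| .
\]

\begin{corollary}\label{cor:flow}
Let $N\ge n\ge4$ and let $\varphi$ be the flow from $M'$ to $M$.
\begin{enumerate}
\item $\sum\varphi(e,f)\,d_\infty(e,f)\le N^7$.
\item If $B$ is tight for $M'$, then $\sum\varphi(e,f)\,|a_B(f)-a_B(e)|=S_Q(B,M)$. In particular, if $B$ is also tight for $M$, then $a_B(e)=a_B(f)$ whenever $\varphi(e,f)>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $N^2$ numbers $\varphi(e,f)(a_B(f)-a_B(e))$ sum to $S_Q(B,M)-S_Q(B,M')\le n$, and each is at least $-3N\,S(B,M')$. So each has absolute value at most $4N^3n$, which gives (1). If $B$ is tight for $M'$, they are all nonnegative, which gives (2).
\end{proof}

\section{The perfect matching problem}

We now prove Theorem~\ref{thm:intro}. The first subsection collects facts about polynomials that do not involve a formulation.

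\subsection{Averaging over matchings leaves only low degrees}

A function of a labeling $\ell$ of a set $V$ has \emph{degree at most $D$} if it is a polynomial of degree at most $D$ in the indicators $\one[\ell(u)=i]$. On a set of labelings with prescribed class sizes we use the uniform measure, and write $h^{\le D}$ for the orthogonal projection of $h$ onto these functions.

Let $|V|=v$. A \emph{frame} consists of a uniformly random sequence of $u\le\sqrt v$ distinct points, and a uniformly random perfect matching of the other points. It generates a labeling as follows. The $u$ points receive prescribed labels, and the matching edges are distributed uniformly among the classes, subject to the class sizes. We assume that the parities make this possible. The resulting labeling is uniform. The proof of the next lemma uses the multiplicity argument of \citet{SX91}.

\begin{lemma}\label{lem:decay}
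There are absolute constants $C_0$ and $0<c_0\le1/2$ with the following property. Suppose $v$ is large and there are at most six classes, each of size at least $v/7$. Then for every function $h$ and every $D\le\sqrt v$,
\[
\bigl\|\E[(h-h^{\le D})(\ell)\mid\text{frame}]\bigr\|_2\le v^{C_0-c_0D}\|h\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\ell,\ell'$ be generated independently from the same frame, and put $\mathcal Qh(\ell)=\E[h(\ell')\mid\ell]$. Then $\|\E[h\mid\text{frame}]\|_2^2=\langle h,\mathcal Qh\rangle$. Let $n_i$ be the class sizes, and let $t_{ij}=|\ell^{-1}(i)\cap\ell'^{-1}(j)|$. By symmetry the kernel of $\mathcal Q$ is $P(t)/P_0(t)$, where $P$ is the law of the table $t$, and $P_0$ is its law for independent uniform labelings.

Up to an additive $O(\sqrt v)$, the entry $t_{ij}$ is twice a hypergeometric variable and has mean $n_in_j/v$. Fix $L\ge1$. By Hoeffding's inequality, with probability at least $1-72e^{-L}$ all entries are within $O(\sqrt{vL})$ of $n_in_j/v$. Call such tables typical. The standard entropy bounds for multinomial coefficients give $P_0(t)\ge(v+1)^{-36}e^{-vI}$, where $I$ is the mutual information of $t/v$. For a typical table $I=O(L/v)$, since relative entropy is at most $\chi^2$-divergence.

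Split $\mathcal Q=\mathcal Q_1+\mathcal Q_2$ into the parts from typical and atypical tables. Both commute with the symmetric group of $V$. The operator $\mathcal Q_2$ has a nonnegative symmetric kernel with constant row sums, so $\|\mathcal Q_2\|\le72e^{-L}$. The squared Hilbert--Schmidt norm of $\mathcal Q_1$ is the sum of $P(t)^2/P_0(t)$ over typical $t$, which is at most $v^{O(1)}e^{O(L)}$.

By Young's rule, the irreducible representations $\nu$ that occur among functions of $\ell$ have at most six rows, so $\nu_1\ge v/6$. If $\nu_1\ge v-D$, the representation is generated by a vector fixed by the pointwise stabilizer of $D$ points. Such a vector depends only on the labels of those points, and so has degree at most $D$. Thus only shapes with $\nu_1<v-D$ occur in $h-h^{\le D}$.

Such a shape contains a shape with first row $\nu_1$ and exactly $D+1$ further boxes. The smaller shape has at least $\binom{\nu_1}{D+1}\ge v^{D/3}$ standard tableaux: put $1,\dots,D+1$ in the first row, and choose the entries below the first row freely from the other numbers. So on these components every eigenvalue of $\mathcal Q_1$ has multiplicity at least $v^{D/3}$, and hence absolute value at most $v^{O(1)-D/6}e^{O(L)}$. Take $L=1+cD\log v$ for a small constant $c>0$.
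\end{proof}

The first consequence is that averaging over a matching of most of the vertices leaves a low-degree function of the remaining ones. Suppose $n/2$ is odd. Let $W\subseteq[n]$ be a uniformly random set of even size $w$, and let $M_0$ be a uniformly random perfect matching of its complement. For an odd set $I\subseteq W$, a \emph{completion} of $I$ is the union of $I$ with $(n/2-|I|)/2$ uniformly random edges of $M_0$.

\begin{lemma}\label{lem:cuts}
Let $w\le n^{c_0}/8$ and $D<w/2$. Let $h$ be a function on sets of size $n/2$ with values in $[0,1]$, and let $H(I)$ be its average over completions of $I$. There is a polynomial $H_D$ of degree at most $D$ in the indicator vector of $I$, depending on $(W,M_0)$, such that
\[
\E_{W,M_0}\max_{I\text{ odd}}|H(I)-H_D(I)|\le n^{O(1)}2^{-D}.
\]
\end{lemma}

\begin{proof}
Let $H_j(I)$ be the average of $h^{\le j}$ over completions of $I$. The average of a monomial is a product of indicators of $I$ and a multiple of a falling factorial of $(n/2-|I|)/2$. So $H_j$ has degree at most $j$.

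List $W$ in random order, so that it forms a frame together with $M_0$. For each fixed odd set $I$ of positions, Lemma~\ref{lem:decay} gives $\|H(I)-H_j(I)\|_2\le n^{C_0-c_0j}$. Put $j_0=w/2-1$. The characters of degree at most $j_0$ are orthonormal on the odd subsets of $W$. So for $j<j_0$, Cauchy--Schwarz gives
\[
\E\max_I|H_{j+1}(I)-H_j(I)|\le(2w)^{(j+1)/2}\cdot2n^{C_0-c_0j}\le n^{O(1)}2^{-j}.
\]
Also $\E\max_I|H(I)-H_{j_0}(I)|\le2^wn^{C_0-c_0j_0}\le n^{O(1)}2^{-j_0}$. Sum these bounds from $j=D$.
\end{proof}

The next two lemmas allow us to vary the class sizes. The first is symmetrization in the sense of \citet{MP69}.

\begin{lemma}\label{lem:counts}
Fix a perfect matching of $V$ and a polynomial $p(\ell)$ of degree at most $D\le v/2$. Let $\ell$ be uniform among the labelings that have class sizes $n_i$ and have $k_{ij}$ matching edges between classes $i\ne j$. Then $\E\,p(\ell)$ is given by a polynomial of degree at most $D$ in the numbers $n_i$ and $k_{ij}$.
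\end{lemma}

\begin{proof}
A monomial involves at most $D$ edges. The probability of a given labeling of these edges is a constant times a product of falling factorials of the numbers $k_{ij}$ and $(n_i-\sum_jk_{ij})/2$. The total degree of this product is at most $D$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose $v$ is large, there are six classes whose sizes differ by at most one, and $1\le D\le\sqrt v$. If $|h|\le1$, then $h^{\le D}$ is the restriction of a polynomial of degree at most $D$ that is bounded by $v^{O(D)}$ on all labelings of $V$ by six labels.
\end{lemma}

\begin{proof}
Write $h^{\le D}(\ell)=\E_{\ell'}\Pi(\ell,\ell')h(\ell')$, where $\Pi$ is the kernel of the projection. By transitivity, $|\Pi|$ is at most the rank of the projection, which is at most $(7v)^D$. Fix $\ell'$ and average over its stabilizer. This writes $\Pi(\ell,\ell')$ as a polynomial of degree at most $D$ in the table $(t_{ij})$. As the margins are fixed, we need only the $25$ entries with $i,j\le5$. Their possible values contain a grid with $D+1$ consecutive integers in each coordinate. By Lagrange interpolation on this grid, the polynomial is bounded by $v^{O(D)}$ on $[0,v]^{25}$.
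\end{proof}

Finally we recall an argument of \citet{EZ64}.

\begin{lemma}\label{lem:markov}
Let $G$ be a polynomial of degree at most $D$ in $j$ variables, and let $K\ge4D^2$. Suppose $|G|\le1$ on a product of subsets of $[0,K]$, each of which comes within distance $1$ of every point of $[0,K]$. Then on $[0,K]^j$ we have $|G|\le2^j$, and all second partial derivatives of $G$ are at most $2^j(2D^2/K)^2$ in absolute value.
\end{lemma}

\begin{proof}
In one variable, Markov's inequality gives $\max|G'|\le(2D^2/K)\max|G|$. Hence $\max|G|\le1+\frac12\max|G|$. Apply this to one variable at a time.
\end{proof}

\subsection{Bounded tests are almost affine}\label{sec:affine}

From here on $n$ is large and $n/2$ is odd. We set
\[
\lambda=\lfloor n^{c_0/200}\rfloor,\quad N=2^\lambda,\quad r=\lambda^{10},\quad b=2\lambda^{100},\quad J=\lambda^{17},\quad K=\lambda^{45},\quad R=2^{\lambda^5}.
\]
We assume that $\PM(n)$ has a submodular formulation of size $N/2$, and we use the notation of Lemma~\ref{lem:factor}. Note that $N\ge n$. All implied constants are absolute, and $o(1)$ refers to $n\to\infty$.

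A \emph{layout} consists of disjoint \emph{blocks} $V_\lin,V_\lout$ of size $b+1$ and $V_1,\dots,V_r$ of size $b$, together with a perfect matching $M_0$ of the other vertices. We choose the layout uniformly at random. The union $W$ of the blocks has size at most $n^{c_0}/8$. For $\sigma\in\{0,1\}^r$ put
\[
W_\sigma=V_\lin\cup\bigcup_{i:\sigma_i=1}V_i ,
\]
and set $\sigma_\lin=1$ and $\sigma_\lout=0$. A \emph{random cut} is a pair $(\sigma,B)$, where $\sigma$ is uniform and $B$ is a completion of $W_\sigma$.

A \emph{pattern} $k$ is a loopless multigraph on the block labels, written as a sum of edges $[i,j]$. It has $|k|$ edges, and we only use patterns with $|k|=O(K)$. It is \emph{real} if the degree of each label has the same parity as the size of its block. In that case $M\sim k$ denotes a uniformly random perfect matching that contains $M_0$ and has $k_{ij}$ edges between $V_i$ and $V_j$ for $i\ne j$. For such $M$,
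\[
S(B,M)=\sum_{i<j}k_{ij}\one[\sigma_i\ne\sigma_j]-1 .
\]
The pattern $o=[\lin,\lout]$ is real, and every random cut is tight for every $M\sim o$.

Given distinct $x,y,z,w\in[r]$, we call the labels $\lin,\lout,x,y,z,w$ \emph{active}. Let $V$ be the union of the active blocks, so that $v=6b+2$. Let $\omega$ record $V$, $M_0$, the inactive blocks, and a uniformly random perfect matching inside each inactive block. Given $\omega$, the layout is a uniform labeling $\ell$ of $V$. If $k$ uses only active labels, we take $M\sim k$ to contain the matchings recorded in $\omega$. The crossing edges of $M$, suitably ordered, and its other edges in $V$ then form a frame that generates $\ell$. So Lemma~\ref{lem:decay} applies, with an error factor $N^{O(1)}2^{-D}$.

\begin{proposition}\label{prop:affine}
Let $F$ be a function on perfect matchings that is chosen, depending on the layout, from a fixed vector space of dimension at most $N^2$. Suppose $|F|\le N^9$. For real patterns $k$ on the active labels, put $g(k)=\E F(M)$, where the expectation is over the layout and $M\sim k$. If $|g(k)-g(o)|\le L|k|$ for some $L\ge1$, then there is an affine function $g_1$ with
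\[
|g(k)-g_1(k)|=O\bigl(L|k|^2\lambda^{-37}\bigr)\qquad\text{whenever }|k|\le K.
\]
\end{proposition}

\begin{proof}
Choose matchings $M_i$ that maximize the absolute value of the evaluation determinant of a basis of the space. By Cramer's rule, $F=\sum_iF(M_i)\beta_i$ for fixed functions $\beta_i$ with $|\beta_i|\le1$.

Condition on $\omega$, and replace each coefficient $F(M_i)$, viewed as a function of $\ell$, by its projection to degree $\lambda^2$. By Lemma~\ref{lem:decay}, this changes $g(k)$ by at most $N^{O(1)}2^{-\lambda^2}$ for real $k\in[0,K]^{15}$. The restriction of $M$ to $V$ is uniform for every $k$. So by Lemma~\ref{lem:counts} the new expectation is a polynomial $\tilde g(k)$ of degree at most $\lambda^2$.

All patterns in $o+2\mathbb Z_{\ge0}^{15}$ are real, and $|\tilde g-g(o)|=O(LK)$ on those in $[0,K]^{15}$. By Lemma~\ref{lem:markov}, the second derivatives of $\tilde g$ on this box are $O(L\lambda^8/K)=O(L\lambda^{-37})$. Let $g_1$ be the first-order Taylor polynomial of $\tilde g$ at $0$.
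\end{proof}

\subsection{The semidefinite part is negligible}

We next show that the psd matrices carry almost none of the slack that we will use.

\begin{proposition}\label{prop:psd}
Let $x\ne y$ be in $[r]$. For a random layout, a random cut and $M\sim o+2[x,y]$, we have $\E\Tr(X_BY_M)=o(1)$.
\end{proposition}

\begin{proof}
Fix the layout. Let $Z$ be the block column whose blocks are $2^{-r/2}\,\E[X_B\mid\sigma]^{1/2}$, one for each $\sigma$, and put
\[
\Omega(k)=Z\,\E_{M\sim k}[Y_M]\,Z^{\mathsf T}.
\]
This matrix is psd and has rank at most $N$. Its diagonal block $\sigma$ has trace $2^{-r}\E[\Tr(X_BY_M)\mid\sigma]$. If the cuts for $\sigma$ are tight, this block vanishes, and so do its block row and block column. For any symmetric matrix $A$ with $\|A\|\le1$ that depends on the layout, Proposition~\ref{prop:affine} applies to $F(M)=\Tr(AZY_MZ^{\mathsf T})$ with $L=1$.

Write $\Omega=\Omega(3o)$. For $i\in[r]$ we have $\Omega(o)=\Omega([\lin,i]+[i,\lout])=0$, and there is the affine relation
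\[
(3o)+2\bigl([\lin,i]+[i,\lout]\bigr)=\bigl(o+2[\lin,i]\bigr)+\bigl(o+2[i,\lout]\bigr)+(o).
\]
Choosing $A$ to attain the trace norm, we obtain
\[
\E\,\bigl\|\Omega-\Omega(o+2[\lin,i])-\Omega(o+2[i,\lout])\bigr\|_1=O(\lambda^{-37}).
\]
The two subtracted matrices are supported on the blocks with $\sigma_i=0$ and $\sigma_i=1$ respectively. So they commute with the block diagonal matrix $\Sigma_i$ of signs $(-1)^{\sigma_i}$, and $\E\|\Omega-\Sigma_i\Omega\Sigma_i\|_1=O(\lambda^{-37})$.

The block diagonal part $\bar\Omega$ of $\Omega$ is the average of its conjugates by products of the $\Sigma_i$. Therefore $\E\|\Omega-\bar\Omega\|_1=O(r\lambda^{-37})$. Each diagonal block has trace at most $2^{1-r}$. Pairing with the projection onto the range of $\Omega$ gives
\[
\E\Tr\Omega\le N2^{1-r}+O(r\lambda^{-37})=o(1).
\]

Now let $A$ project onto the blocks with $\sigma_x=1$ and $\sigma_y=0$. The function $g$ of Proposition~\ref{prop:affine} vanishes at $o+2[\lin,x]$, at $o+2[y,\lout]$ and at $[\lin,x]+[x,y]+[y,\lout]$. The affine relation
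\[
\bigl(o+2[\lin,x]\bigr)+\bigl(o+2[x,y]\bigr)+\bigl(o+2[y,\lout]\bigr)=2\bigl([\lin,x]+[x,y]+[y,\lout]\bigr)+(3o)
\]
gives $g(o+2[x,y])=g(3o)+o(1)=o(1)$. The blocks with $\sigma_x=0$ and $\sigma_y=1$ are treated in the same way. The cuts with $\sigma_x=\sigma_y$ are tight.
\end{proof}

\subsection{Restricting the cuts preserves most distances}

Throughout this subsection the layout is fixed. We measure the distance between elements of $E$ by how well random cuts separate them, and show that a certain restricted family of cuts gives almost the same metric.

An \emph{event} is a nonempty set $U\subseteq\{0,1\}^r$ that depends on at most four coordinates. For a set $\cK$ of cuts $(\sigma,B)$, define the metrics
\[
\Delta_\sigma(e,f)=\E\bigl[\one_\cK\,|a_B(e)-a_B(f)|\bigm|\sigma\bigr]+\frac{d_\infty(e,f)}R,\qquad d_U=\E_\sigma[\one_U\Delta_\sigma].
\]
We write $d$ for $d_U$ with $U=\{0,1\}^r$. Note that $d_\infty/R\le\Delta_\sigma\le2d_\infty$.

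\begin{lemma}\label{lem:prune}
There is a set $\cK$ of probability $1-o(1)$ such that, for every event $U$ and all $e,f\in E$,
\[
|a_B(e)-a_B(f)|\le N^3d_U(e,f)\qquad\text{for all }(\sigma,B)\in\cK\text{ with }\sigma\in U.
\]
In particular $\Delta_\sigma\le2N^3d_U$ for $\sigma\in U$.
\end{lemma}

\begin{proof}
Start with all cuts. Suppose the inequality fails for some $(U,e,f)$, and let $A$ be the maximum of its left side. Delete the cuts with $\sigma\in U$ on which the left side exceeds $A/2$. By Markov's inequality they have probability at most $2N^{-3}$. A failure requires $d_\infty(e,f)/R<A\le d_\infty(e,f)$, so each triple fails at most $\lambda^5+1$ times. There are $O(r^4N^2)$ triples, so the total deleted probability is $o(1)$.
\end{proof}

We fix such a set $\cK$ for each layout. If $M'\sim o$ and $M\sim k$, then by Corollary~\ref{cor:flow} the flow from $M'$ to $M$ satisfies
\begin{equation}\label{eq:mass}
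\sum\varphi(e,f)\,d(e,f)\le|k|-1+N^7/R\le|k| .
\end{equation}

Part (1) of the next lemma is the entropy form of Chang's inequality \citep{IMR14}. Part (2) is the main point: it holds for all pairs in a set simultaneously.

\begin{lemma}\label{lem:restrict}
Let $\Delta'_\tau$, for $\tau\in\{0,1\}^s$ with $s\ge r/2$, be metrics on $E$ with average $d'$. Suppose $d'/(2R)\le\Delta'_\tau\le2N^3d'$ for all $\tau$. Put $d'_i=\E[\Delta'_\tau\mid\tau_i=0]$.
\begin{enumerate}
\item For each pair $e,f$ we have $d'_i(e,f)\ge d'(e,f)/2$ for all but $O(\lambda)$ indices $i$.
\item There are sets $G_i\subseteq E$ such that $d'\le800\log(10N)\,d'_i$ on $G_i\times G_i$, and each $e\in E$ lies in $G_i$ for all but an $O(\lambda^{-3})$ fraction of the indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A probability density on a cube that is bounded by $2N^3$ has relative entropy $O(\lambda)$ with respect to the uniform measure. Subadditivity of entropy and Pinsker's inequality give (1).

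By Han's inequality, the marginal of such a density on $j$ random coordinates has average relative entropy $O(j\lambda/s)$. Let $m=\lfloor cs/\lambda\rfloor$ for a small constant $c>0$. Pinsker's and Markov's inequalities then give the following fact for a nonnegative function on $\{0,1\}^{s-1}$ that is at most $2N^3$ times its mean.
\begin{quote}
$(*)$ If at most $m$ random coordinates are fixed to random values, then with probability at least $0.9$ the conditional mean is at least half of the mean.
\end{quote}

For a partial assignment $\pi$, let $d'_\pi=\E[\Delta'_\tau\mid\pi]$. For $e\in E$ and $t\in2^{\mathbb Z}$ put
\[
Z^e_\pi(t)=\sum_{f\in E}e^{-td'_\pi(e,f)}\in[1,N],\qquad p^{e,t}_\pi(f)=\frac{e^{-td'_\pi(e,f)}}{Z^e_\pi(t)} .
\]
Let $\pi0$ and $\pi1$ be the two extensions of $\pi$ to a new coordinate $i$. Since $d'_\pi=(d'_{\pi0}+d'_{\pi1})/2$,
\begin{equation}\label{eq:jensen}
\frac{\log Z^e_{\pi0}(t)+\log Z^e_{\pi1}(t)}2-\log Z^e_\pi(t)=-\log\sum_f\sqrt{p^{e,t}_{\pi0}(f)\,p^{e,t}_{\pi1}(f)}\ \ge\ \frac12\,\mathrm{TV}\bigl(p^{e,t}_{\pi0},p^{e,t}_{\pi1}\bigr)^2 ,
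\end{equation}
where $\mathrm{TV}$ is total variation distance. Call $e$ \emph{sensitive} at $(\pi,i)$ if this distance exceeds $1/4$ for some $t$.

Fix $m$ random coordinates to random values, one at a time, and sum the expectation of \eqref{eq:jensen} over the steps and over $t$. For each $t$ the steps telescope. Since $d'_\pi\ge d'/(2R)$, the total is at most
\[
\sum_{t\in2^{\mathbb Z}}\Bigl(\log Z^e_\emptyset\bigl(t/(2R)\bigr)-\log Z^e_\emptyset(t)\Bigr)\le\log_2(2R)\log N=O(\lambda^6).
\]
So at a uniformly random step $(\pi,i)$, the element $e$ is sensitive with probability $O(\lambda^6/m)=O(\lambda^{-3})$. The index $i$ of that step is uniform. Let $G_i$ consist of the elements that are sensitive with probability less than $0.4$, given $i$. By Markov's inequality each $e$ lies in enough of these sets.

Suppose $e,f\in G_i$ and $d'(e,f)>800\log(10N)\,d'_i(e,f)$. In the rest of the proof all distances refer to this pair. The mean of $\Delta'_\tau$ on $\{\tau_i=1\}$ is at least $d'$. Given $i$, Markov's inequality and $(*)$ show that with probability at least $0.8$,
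\[
0<d'_{\pi0}\le10d'_i\qquad\text{and}\qquad d'_{\pi1}\ge d'/2 .
\]
In that case choose $t$ with $1/20<td'_{\pi0}\le1/10$. By the triangle inequality, $p^{e,t}_{\pi0}$ and $p^{f,t}_{\pi0}$ agree pointwise within a factor $e^{0.2}$, so their total variation distance is at most $0.2$. On the other hand $td'_{\pi1}>2\log(10N)$. So $p^{e,t}_{\pi1}$ and $p^{f,t}_{\pi1}$ put mass at least $0.9$ on the disjoint open balls of radius $d'_{\pi1}/2$ about $e$ and $f$, and their total variation distance is at least $0.8$. Hence $e$ or $f$ is sensitive. This happens with probability at least $0.8$, contradicting $e,f\in G_i$.
\end{proof}

We apply the lemma as follows. Let an event $U$ and a Boolean function $\theta$ depend on a set of at most three coordinates. For the other coordinates put $\tau_i=\sigma_i\oplus\theta$, and let $\Delta'_\tau=\E[\one_U\Delta_\sigma\mid\tau]$. The hypotheses hold by Lemma~\ref{lem:prune}, and
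\begin{equation}\label{eq:apply}
d'=d_U,\qquad d'_i=2d_{U\cap\{\sigma_i=\theta\}} .
\end{equation}

For distinct $x,y,z,w\in[r]$ define the events
\[
\cS=\{\sigma:(\sigma_x,\sigma_y,\sigma_z)\ne(0,1,0),(1,0,1)\},\qquad
\cH=\cS\cap\{\sigma:\sigma_w=\one[\sigma_x=\sigma_z]\}.
\]

\begin{proposition}\label{prop:good}
There are sets $\Gamma=\Gamma(x,y,z,w)\subseteq E$ with the following properties.
\begin{enumerate}
\item $d\le O(\lambda^2)\,d_\cH$ on $\Gamma\times\Gamma$.
\item Fix $e\in E$ and any two of $x,y,z$, and choose the other two labels at random. Then $e\notin\Gamma$ with probability $O(\lambda^{-3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The event $\cS$ is the union of
\[
U_{xy}=\{\sigma_x=\sigma_y\},\qquad U_{yz}=\{\sigma_y=\sigma_z\},\qquad U_{xz}=\{\sigma_x\ne\sigma_z\}.
\]
Let $(i,j,l)$ be an ordering of $(x,y,z)$. Let $G(i\mid j)$ be the set $G_i$ given by \eqref{eq:apply} for $U=\{0,1\}^r$, where $\theta\in\{\sigma_j,1-\sigma_j\}$ is chosen so that $\{\sigma_i=\theta\}=U_{ij}$. This set does not depend on the value of $l$. On it we have $d\le K_1d_{U_{ij}}\le K_1d_\cS$ with $K_1=O(\lambda)$. Put
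\[
H(l\mid i,j)=\bigl\{e:\ d(e,f)\le4(2K_1+1)\,d_\cS(e,f)\text{ for all }f\in G(i\mid j)\bigr\}.
\]

Fix $e,i,j$, and call a value of $l$ bad if $e\notin H(l\mid i,j)$. We claim that there are $O(\lambda)$ bad values. For each bad $l$ choose a witness $f_l\in G(i\mid j)$, and let $\delta_l=d_\cS(e,f_l)$, where $\cS$ is formed with this $l$. Take a bad $l$ with $\delta_l$ largest. For every bad $l'$ we have $d_{U_{ij}}(f_l,f_{l'})\le\delta_l+\delta_{l'}\le2\delta_l$, and hence $d(f_l,f_{l'})\le2K_1\delta_l$. It follows that
\[
d_{U_{jl'}}(e,f_l)\le\delta_{l'}+d(f_{l'},f_l)\le(2K_1+1)\delta_l<d(e,f_l)/4 .
\]
Lemma~\ref{lem:restrict}(1), applied to the single pair $e,f_l$, proves the claim.

Now put
\[
\Gamma_{ij}=G(l\mid i)\cap G(l\mid j)\cap H(l\mid i,j)\cap H(l\mid j,i).
\]
Two elements of $\Gamma_{ij}$ both lie in $G(l\mid i)$. If $e\in\Gamma_{ij}$ and $f\in\Gamma_{jl}$, then $e\in H(l\mid i,j)$ and $f\in G(i\mid j)$. So $d\le O(\lambda)d_\cS$ on $\Gamma_{xy}\cup\Gamma_{yz}\cup\Gamma_{xz}$. Let $\Gamma$ be the intersection of this union with the set $G_w$ given by \eqref{eq:apply} for $U=\cS$ and $\theta=\one[\sigma_x=\sigma_z]$. On $G_w$ we have $d_\cS\le O(\lambda)d_\cH$, which gives (1). For fixed $i,j$ and random $l,w$, the element $e$ lies in $\Gamma_{ij}\cap G_w$ with probability $1-O(\lambda^{-3})$, which gives (2).
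\end{proof}

\subsection{Transferring an identity across parity}

Fix the active labels, and consider the patterns
\[
k_1=[x,y]+[y,z]+[w,\lout],\qquad k_2=[x,z]+[w,\lout],\qquad k_3=[x,z]+[w,\lout]+o .
\]
Every $\sigma\in\cH$ cuts exactly one edge of $k_1$ and exactly one edge of $k_2$. If these patterns were real, Corollary~\ref{cor:flow} would say that the cuts in $\cH$ cannot tell their lifts apart. They are not real, but $k_1+sk_3$ and $k_2+sk_3$ are real for every odd $s$. We show that the conclusion survives extrapolation to $s=0$.

By Lemma~\ref{lem:markov} and the Hahn--Banach theorem, there are weights $\gamma_s$, indexed by the odd $s\in[1,J]$, such that
\begin{equation}\label{eq:weights}
\sum_s|\gamma_s|\le2\qquad\text{and}\qquad\sum_s\gamma_sG(s)=G(0)\quad\text{whenever }\deg G\le\lambda^8 .
\end{equation}
Define the signed measure
\[
T=\sum_s\gamma_s\Bigl(\E_{M\sim k_1+sk_3}[\mu_M\mid\omega,\ell]-\E_{M\sim k_2+sk_3}[\mu_M\mid\omega,\ell]\Bigr).
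\]

\begin{proposition}\label{prop:transfer}
We have $\E\sup_\Phi|T(\Phi)|\le1/N$, where $\Phi$ ranges over the functions on $E$ that are $1$-Lipschitz for $d_\cH$.
\end{proposition}

We first work at a single scale $\rho>0$. Put $\rho_0=\rho/(4N)$ and $\rho_1=R\rho/(2N)$. The \emph{atoms} are the connected components of the graph $\{d_\infty<\rho_0\}$ on $E$, and the \emph{cells} are the components of $\{d_\infty<\rho_1\}$. Each cell is a union of atoms. By Corollary~\ref{cor:flow}(1), for every atom $A$ and all $M,M'$,
\begin{equation}\label{eq:atom}
\rho\,|\mu_M(A)-\mu_{M'}(A)|\le4N^8 .
\end{equation}

Let $F(B,e)=\{f:a_B(f)\ge a_B(e)\}$ if $a_B$ takes no value in the open interval $(a_B(e)-\rho_0,a_B(e))$, and let $F(B,e)=\emptyset$ otherwise. This set is a union of atoms. A \emph{sample} is a set $F(B,e)$, where $\sigma$ is uniform in $\cH$, the cut $B$ is a completion of $W_\sigma$, and $e$ is uniform in $E$.

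\begin{lemma}\label{lem:moments}
Let $C$ be a cell, and let $F_1,\dots,F_p$ be independent samples, with $0\le p=O(\lambda^2)$. Then
\[
\E\bigl[\rho^2\,T(C\cap F_1\cap\dots\cap F_p)^2\bigr]\le N^{O(1)}2^{-\lambda^4}.
\]
\end{lemma}

\begin{proof}
For atoms $A,A'\subseteq C$, put $\tau_A(\ell)=\rho T(A)$, and let $\kappa_{AA'}(\ell)$ be the probability that a sample contains $A\cup A'$. By \eqref{eq:atom} we have $|\tau_A|\le N^{O(1)}$. Given $\omega$, the expectation in the lemma equals
\[
\Xi=\sum_{A,A'}\E_\ell\bigl[\tau_A\,\tau_{A'}\,\kappa_{AA'}^{\,p}\bigr].
\]

For $0\le t\le J$, call a labeling of $V$ \emph{$t$-shifted} if the blocks $x$ and $w$ have $t$ more vertices than in a layout, and the blocks $z$ and $\lin$ have $t$ fewer. Since $\sigma_x+\sigma_z+\sigma_w$ is odd on $\cH$, the sets $W_\sigma$ for $\sigma\in\cH$ remain odd. So samples and the numbers $\kappa_{AA'}$ are defined for shifted labelings too. The patterns $k_1+sk_3$ and $k_2+sk_3$ are real for $t$-shifted labelings exactly when $s+t$ is odd.

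We make two polynomial approximations. Put $\varepsilon=2^{-\lambda^5/2}$. By Lemma~\ref{lem:cuts} and Markov's inequality, outside a set of $\omega$ of probability $N^{O(1)}\varepsilon$ there are polynomials $\tilde\kappa_{AA'}(\ell)$ of degree at most $\lambda^5$ that are within $\varepsilon$ of $\kappa_{AA'}$ on all shifted labelings. The exceptional $\omega$ contribute at most $N^{O(1)}\varepsilon$ to the expectation, so we fix one that is not exceptional.

Next let $\pi_A$ be the projection of $\tau_A$ to degree $\lambda^4$. By \eqref{eq:atom}, the function $\tau_A$ is a combination of conditional expectations, given $\ell$, of bounded functions of a frame. So the adjoint of Lemma~\ref{lem:decay} gives $\|\tau_A-\pi_A\|_2\le N^{O(1)}2^{-\lambda^4}$. By Lemma~\ref{lem:extend}, we may take $\pi_A$ to be a polynomial bounded by $2^{O(\lambda^4\log\lambda)}$ on all labelings. Replacing $\kappa$ by $\tilde\kappa$ in any expression below therefore costs at most $2^{O(\lambda^4\log\lambda)}\varepsilon\le2^{-\lambda^4}$.

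Fix a perfect matching $M^*$. For $i=1,2$ and $s+t$ odd, define
\[
G_i(s,t)=\E\sum_{A,A'}\rho\,(\mu_M-\mu_{M^*})(A)\;\pi_{A'}(\ell)\;\tilde\kappa_{AA'}(\ell)^p ,
\]
where $\ell$ is a uniform $t$-shifted labeling and $M\sim k_i+sk_3$. The restriction of $M$ to $V$ is uniform for all $s$ and $t$. So by Lemma~\ref{lem:counts}, $G=G_1-G_2$ is given by a polynomial in $(s,t)$ of degree at most $\lambda^4+p\lambda^5\le\lambda^8$. Up to an error $N^{O(1)}2^{-\lambda^4}$, the quantity $\Xi$ equals
\[
\sum_s\gamma_sG(s,0)=G(0,0)=\sum_t\gamma_tG(0,t),
\]
where we used \eqref{eq:weights} twice.

It remains to bound $G(0,t)$ for odd $t$. Draw a $t$-shifted labeling, and then $M\sim k_1$ and $M'\sim k_2$. Write $F_*=F_1\cap\dots\cap F_p$. Then
\[
\sum_A(\mu_M-\mu_{M'})(A)\,\kappa_{AA'}^{\,p}=\E_{F_1,\dots,F_p}\bigl[\one[A'\subseteq F_*]\,(\mu_M-\mu_{M'})(C\cap F_*)\bigr].
\]
The cuts that define the samples are tight for both $M$ and $M'$. By Corollary~\ref{cor:flow}(2), the flow from $M'$ to $M$ does not cross the boundary of any $F_j$. By Corollary~\ref{cor:flow}(1), at most $N^7/\rho_1$ of it crosses the boundary of $C$. Hence $|G(0,t)|\le2^{O(\lambda^4\log\lambda)}(\varepsilon+1/R)\le2^{-\lambda^4}$.
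\end{proof}

To pass from these moments to Lipschitz functions, we use the polynomials for disjunctions of \citet{ABFR94}.

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Fix $\rho$ and draw $m=N^5$ independent samples. A \emph{class} is a maximal subset of a cell that is not split by any sample. Distinct classes in a cell $C$ have distinct membership vectors in $\{0,1\}^m$, and there are at most $N$ of them.

Let $\xi$ be one of these vectors and $\xi'$ another. Choose $j$ uniformly from $\{0,\dots,\log_2m\}$, and include each index in a set $I$ with probability $2^{-j}$. With probability $\Omega(1/\lambda)$, the vectors $\xi$ and $\xi'$ differ in exactly one index of $I$. So there are $q=O(\lambda^2)$ sets $I_1,\dots,I_q$ such that the polynomial
\[
\prod_{j=1}^q\Bigl(1-\sum_{i\in I_j}(\zeta_i\oplus\xi_i)\Bigr)
\]
in $\zeta$ equals $1$ at $\xi$ and vanishes at all the other membership vectors. It has degree at most $q$, and its coefficients have absolute sum at most $(2m+1)^q$. Thus the $T$-measure of a class is a combination, with these coefficients, of the numbers $T(C\cap\bigcap_{i\in I}F_i)$ with $|I|\le q$. There are $2^{O(\lambda^3)}$ such numbers, so Lemma~\ref{lem:moments} gives
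\begin{equation}\label{eq:classes}
\E\max_{\text{classes }A}\rho\,|T(A)|\le2^{O(\lambda^3)-\lambda^4/2}.
\end{equation}

Now fix the layout, and let $e,f$ lie in one cell with $d_\cH(e,f)\ge\rho$. Then $d_\infty(e,f)<R\rho/2$, so the term $d_\infty/R$ accounts for at most half of $d_\cH(e,f)$. By Lemma~\ref{lem:prune}, a random cut has $\sigma\in\cH$ and $|a_B(e)-a_B(f)|\ge\rho/4=N\rho_0$ with probability at least $1/(4N^3)$. For such a cut, two consecutive values of $a_B$ between $a_B(e)$ and $a_B(f)$ differ by at least $\rho_0$. So a sample separates $e$ from $f$ with probability at least $1/(4N^4)$.

It follows that, with probability at least $1/2$, the $m$ samples separate all such pairs. Call a set \emph{$\rho$-isolated} if its $d_\cH$-distance from its complement is at least $\rho$. When all the pairs are separated, every $\rho$-isolated set is a union of classes. So \eqref{eq:classes} gives
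\begin{equation}\label{eq:isolated}
\E\max_{\rho\text{-isolated }A}\rho\,|T(A)|\le2^{O(\lambda^3)-\lambda^4/2}.
\end{equation}

Finally take a minimum spanning tree of $(E,d_\cH)$. For a tree edge $ef$, let $A_{ef}$ be the side containing $e$. Since $T(E)=0$,
\[
T(\Phi)=\sum_{ef}T(A_{ef})\bigl(\Phi(e)-\Phi(f)\bigr).
\]
If the edge has length $\delta>0$, then $A_{ef}$ is $\rho$-isolated for the power of two $\rho\in(\delta/2,\delta]$. Moreover $d_\infty(e,f)/(4R)\le\delta\le2d_\infty(e,f)$. So $\rho$ lies in a set of $O(N^2\lambda^5)$ numbers that does not depend on the layout. Summing \eqref{eq:isolated} over these numbers and over the tree edges proves the proposition.
\end{proof}

\subsection{The main theorem}

We can now combine the four propositions. The following statement implies Theorem~\ref{thm:intro}.

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $\alpha>0$ such that, for all large even $n$, every submodular formulation of $\PM(n)$ has size at least $2^{n^\alpha}$.
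\end{theorem}

\begin{proof}
Since $\PM(n-2)$ is isomorphic to a face of $\PM(n)$, we may assume that $n/2$ is odd. It suffices to refute the assumption of Section~\ref{sec:affine} that there is a formulation of size $2^{\lambda-1}$. We can then take $\alpha=c_0/201$.

For a fixed layout and distinct $i,j\in[r]$, put
\[
c_{ij}=\tfrac12\bigl(\E_{M\sim o+2[i,j]}\,\mu_M-\E_{M'\sim o}\,\mu_{M'}\bigr).
\]
Let $\varphi_{ij}$ be half of the average flow from $M'$ to $M$. It depends only on the layout and on $i,j$. By \eqref{eq:mass},
\[
c_{ij}=\sum\varphi_{ij}(e,f)(\chi_f-\chi_e)\qquad\text{and}\qquad\sum\varphi_{ij}(e,f)\,d(e,f)\le\tfrac32 .
\]

Choose distinct $x,y,z,w\in[r]$ at random, and put $c=c_{xy}+c_{yz}-c_{xz}$. We test $c$ against the cuts outside $\cS$, using the function
\[
\Phi_0(e)=4\,\E\bigl[\one[\sigma\notin\cS]\,\one_\cK\,a_B(e)\bigr],
\]
which is $4$-Lipschitz for $d$. Since every random cut is tight for $M'\sim o$,
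\[
c_{ij}(\Phi_0)=2\,\E\bigl[\one[\sigma\notin\cS]\,\one_\cK\,S_Q(B,M)\bigr],\qquad M\sim o+2[i,j].
\]
The event $\sigma\notin\cS$ has probability $1/4$. On it the slack $S(B,M)$ is $2$ for the pairs $xy$ and $yz$, and $0$ for the pair $xz$. By Proposition~\ref{prop:psd} and Lemma~\ref{lem:prune}, we get $\E\,c(\Phi_0)=2-o(1)$.

By Proposition~\ref{prop:good}(1), the restriction of $\Phi_0$ to $\Gamma$ is $L$-Lipschitz for $d_\cH$, with $1\le L=O(\lambda^2)$. Extend it to an $L$-Lipschitz function $\Phi$ on $(E,d_\cH)$. As $d_\cH\le d$, the difference $\Phi-\Phi_0$ is $(L+4)$-Lipschitz for $d$, and it vanishes on $\Gamma$. For each of the three pairs $ij$, condition on the layout and on $i,j$, which fixes $\varphi_{ij}$. Proposition~\ref{prop:good}(2) gives
\[
\E\,|c_{ij}(\Phi-\Phi_0)|\le(L+4)\,\E\sum_{e,f}\varphi_{ij}(e,f)\,d(e,f)\,\one[\{e,f\}\not\subseteq\Gamma]=O(L\lambda^{-3})=o(1).
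\]
So we can fix $x,y,z,w$ such that, over the random layout,
\begin{equation}\label{eq:signal}
\E\,c(\Phi)\ge2-o(1).
\end{equation}

Apply Proposition~\ref{prop:affine} to $F(M)=(\mu_M-\mu_{M^*})(\Phi)$, for a fixed matching $M^*$. Its hypotheses hold by Corollary~\ref{cor:flow}(1) and \eqref{eq:mass}. On patterns with $O(J)$ edges the error is $O(LJ^2\lambda^{-37})=o(1)$. Since $k_1-k_2=[x,y]+[y,z]-[x,z]$, for every odd $s\le J$ we have
\[
g(k_1+sk_3)-g(k_2+sk_3)=\E\,c(\Phi)+o(1).
\]
The weights $\gamma_s$ sum to $1$ and have absolute sum at most $2$. Therefore $\E\,T(\Phi)=\E\,c(\Phi)+o(1)$. But Proposition~\ref{prop:transfer} gives $|\E\,T(\Phi)|\le L/N=o(1)$. This contradicts \eqref{eq:signal}.
\end{proof}

\section{Brascamp--Lieb polytopes revisited}

We finish with the consequence for the challenge of \citet{GGOW18}. Given linear maps $B_j\colon\R^D\to\R^{D_j}$ for $j\in[m]$, their \emph{Brascamp--Lieb polytope} consists of the $p\in\R^m_{\ge0}$ with
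\[
\sum_jp_jD_j=D\qquad\text{and}\qquad\dim U\le\sum_jp_j\dim(B_jU)\quad\text{for every subspace }U\subseteq\R^D.
\]
The data have \emph{rank one} if every $D_j$ equals $1$.

\begin{corollary}
For large even $n$, if $\PM(n)$ is an affine image of an affine section of a Brascamp--Lieb polytope with rank-one data, then $m\ge2^{n^\alpha}$. The same holds with $m+m'$ in place of $m$ if a psd matrix variable of order $m'$ is also allowed.
\end{corollary}

\begin{proof}
For rank-one data the polytope is the convex hull of the indicator vectors of the subsets of $\{B_1,\dots,B_m\}$ that are bases of $(\R^D)^*$ \citep{Barthe98}. This is a matroid base polytope, so its edges are parallel to vectors $\mathbf e_i-\mathbf e_j$. Apply Theorem~\ref{thm:main}.
\end{proof}

For data of higher rank the edges need not have these directions, and our proof of Lemma~\ref{lem:factor} does not apply. We leave that case open, as well as the question of whether the bound in Theorem~\ref{thm:main} can be improved to $2^{\Omega(n)}$.

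\end{document}
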